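\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ai}{\operatorname{Ai}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of well-posedness in the energy space\\
for the generalized ZK equation on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Farah and Molinet proved that the $k$-generalized Zakharov--Kuznetsov equation on $\R\times\T$ is locally well-posed in the energy space for every $k\ge2$. We give a short proof of their theorem, valid in $H^s$ for $s>1-\frac1{2k}$. It rests on a maximal function estimate on the cylinder, which we deduce from the decay of the Airy function. Kato smoothing and H\"older's inequality then put the nonlinearity in $L^2_tH^s$, with no bilinear estimate and no case analysis of frequency interactions.
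\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for the generalized Zakharov--Kuznetsov (gZK) equation
\begin{equation}\label{gZK}
u_t+\partial_x\Delta u+\partial_x(u^{k+1})=0,\qquad (x,y)\in\R\times\T,
\end{equation}
where $u$ is real-valued, $\T=\R/\Z$ and $k\ge2$ is an integer. The quadratic equation ($k=1$) goes back to Zakharov and Kuznetsov \cite{ZK74} and models ion-acoustic waves in a magnetized plasma. Smooth solutions preserve the mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\int\Big(\frac12|\nabla u|^2-\frac{u^{k+2}}{k+2}\Big),
\]
so that $H^1(\R\times\T)$ is the natural space for the data.

In the plane, gZK can be solved by the method of Kenig, Ponce and Vega \cite{KPV93}, which pairs Kato's smoothing effect with a maximal function estimate. This was done by Faminskii \cite{Fa95} for $k=1$ and by Linares and Pastor \cite{LP09} for $k=2$; see \cite{FLP12,RV12,LR21} for higher powers and further maximal estimates.

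On the cylinder the theory has followed another path. The case $k=1$ was treated by Linares, Pastor and Saut \cite{LPS10} for $s>3/2$, and then in $H^1$ by Molinet and Pilod \cite{MP15} through a bilinear estimate in Bourgain's spaces $X^{s,b}$. Farah and Molinet \cite{FM24} reached the energy space for all $k\ge2$. They prove an $L^4$ Strichartz estimate by measuring sublevel sets of the resonance function, combine it with an interpolated form of the estimate of \cite{MP15}, and bound the nonlinearity separately in four frequency regimes. With sharper linear and bilinear estimates, Nowicki-Koth \cite{NK26} lowered the threshold to $\frac{11}{24}$ for $k=2$, $\frac8{15}$ for $k=3$ and $1-\frac{16}{9k}$ for $k\ge4$; see also \cite{NK26b} for $k=3$. The $L^4$ estimate without loss of derivatives is due to Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite{BHWY26}.

Our purpose is to show that the theorem of Farah and Molinet needs none of these estimates, because the planar method works on the cylinder as well. We prove it in the following form.

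\begin{theorem}\label{LWP}
Let $k\ge2$, $s\ge\sigma>1-\frac1{2k}$ and $\frac12<b<1$. For every $R>0$ there is $T=T(R)>0$ such that, for each $u_0$ in
\[
\mathcal U=\{u_0\in H^s(\R\times\T):\ \|u_0\|_{H^\sigma}<R\},
\]
equation \eqref{gZK} has a unique solution
\[
u\in C([0,T];H^s(\R\times\T))\cap X^{s,b}_T
\]
with $u(0)=u_0$. The map $u_0\mapsto u$ is smooth from the open set $\mathcal U\subset H^s$ into this space.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{FM24} asserts this for $s>s_0(k)$, with some $s_0(k)\in[\frac56,1)$ such that $s_0(2)=\frac56$, and with $T$ determined by $\|u_0\|_{H^{s_0(k)+}}$. It follows on taking $s_0(k)=\max\{\frac56,1-\frac1{2k}\}$ and $R=\|u_0\|_{H^\sigma}+1$. For $k=2$ our range is $s>\frac34$. We do not reach the thresholds of \cite{NK26}.
\end{remark}

The main step is the estimate
\[
\|e^{-t\partial_x\Delta}f\|_{L^{2k}_xL^\infty_{ty}}\lesssim\|f\|_{H^\sigma(\R\times\T)},\qquad \sigma>1-\tfrac1{2k},
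\]
on a bounded time interval. We have not found it in the literature. It is the analogue of the planar estimates of \cite{LP09,FLP12,LR21}, with the same exponent. Each Fourier mode in $y$ evolves as an Airy wave drifting at speed $q^2$, a fact used in \cite{NK26} to derive Strichartz estimates. The drift separates the peaks of the Airy kernels, and as a result we may sum them in absolute value, using no oscillation in $y$. The passage from the kernel bound to the maximal estimate is the classical $TT^*$ argument, as in \cite{KR83,KPV91} and, for the planar ZK group, \cite{LR21,Na26}.

Theorem \ref{LWP} is also the local input for the global result of \cite{FM24}, which we include for completeness. Let $Q$ be the positive radial ground state of $\Delta Q-Q+Q^{k+1}=0$ on $\R^2$, and let $\kappa>0$ be any constant such that
\begin{equation}\label{GN}
\|f\|_{k+2}^{k+2}\le\frac{k+2}{2\|\nabla Q\|_2^k}\,M(f)\,Y(f)^{k/2},\qquad Y(f):=\|\nabla f\|_2^2+\kappa M(f),
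\end{equation}
for all $f\in H^1(\R\times\T)$. We shall see that $\kappa=\pi^2$ is admissible.

\begin{theorem}[Farah--Molinet]\label{GWP}
The solution with datum $u_0\in H^1(\R\times\T)$ is global and bounded in $H^1$ in each of the following cases:
\begin{itemize}
\item[(i)] $k=2$ and $M(u_0)<M(Q)$;
\item[(ii)] $k\ge3$ and, with $\theta=\frac2{k-2}$,
\[
\Big(E(u_0)+\frac\kappa2M(u_0)\Big)M(u_0)^\theta<E(Q)M(Q)^\theta,\qquad
Y(u_0)M(u_0)^\theta<\|\nabla Q\|_2^2\,M(Q)^\theta .
\]
\end{itemize}
\end{theorem}

Section 2 fixes the notation and states the two classical inequalities that we quote. Section 3 contains the whole proof of Theorem \ref{LWP}. Section 4 derives Theorem \ref{GWP} along the lines of \cite{FM24}.

\section{Preliminaries}

\subsection{Notations}
Throughout, $k$, $\sigma$, $s$ and $b$ are as in Theorem \ref{LWP}. All constants, and the time $T(R)$, may depend on them. We write $\zeta=(\xi,q)\in\R\times2\pi\Z$ for the spatial frequency and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. A hat denotes the Fourier transform in all the variables of a function. The free group $U(t)=e^{-t\partial_x\Delta}$ has symbol $e^{itw}$, where
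\[
w(\xi,q)=\xi^3+\xi q^2 .
\]
We fix $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $N\ge1$, $S_N$ is the Fourier multiplier with symbol $\eta(\xi/N)\mathbf 1_{\{|q|\le N\}}$.

The Airy function $\Ai$, that is, the inverse Fourier transform of $e^{i\xi^3/3}$, satisfies
\begin{equation}\label{Airy}
|\Ai(z)|\lesssim(1+|z|)^{-1/4},\qquad z\in\R;
\end{equation}
see \cite[Section 7.6]{Ho90}. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL01} states that, for $G\ge0$,
\begin{equation}\label{HLS}
\iint_{\R^2}\frac{G(x)G(x')}{|x-x'|^{\lambda}}\,dx\,dx'\lesssim\|G\|_{L^p(\R)}^2,\qquad 0<\lambda<1,\quad \frac2p+\lambda=2 .
\end{equation}

\subsection{Function spaces}
Let $I=[-2,2]$. In the mixed norms $L^\infty_xL^2_{ty}$ and $L^{2k}_xL^\infty_{Iy}$, the inner norm is taken over $(t,y)\in\R\times\T$ and $(t,y)\in I\times\T$ respectively. Bourgain's space $X^{s,b}$ has the norm
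\[
\|u\|_{X^{s,b}}=\|U(-t)u(t)\|_{H^b_t(\R;H^s)}=c\,\big\|\langle\tau-w(\zeta)\rangle^b\langle\zeta\rangle^s\,\widehat u(\tau,\zeta)\big\|_{L^2},
\]
which depends only on $|\widehat u|$. The space $X^{s,b}_T$ consists of the restrictions to $[0,T]$, with the quotient norm.

Fourier inversion in $t$, applied to $U(-t)u(t)$, and the Cauchy--Schwarz inequality give the usual representation
\begin{equation}\label{transfer}
u(t)=\int_\R e^{it\lambda}U(t)f_\lambda\,d\lambda,\qquad \int_\R\|f_\lambda\|_{H^s}\,d\lambda\lesssim\|u\|_{X^{s,b}},
\end{equation}
for every real index $s$, because $b>\frac12$. In particular $X^{s,b}\subset C_b(\R;H^s)$. Since $\sigma>1-\frac1{k+1}$, we have $H^\sigma\subset L^{2k+2}$, so the product of $k+1$ functions is continuous from $(X^{\sigma,b})^{k+1}$ to $C_b(\R;L^2)$. Thus \eqref{gZK} makes sense for $u\in X^{\sigma,b}_T$, and it is equivalent to Duhamel's formula.

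\section{Local well-posedness theory}

\subsection{Smoothing and maximal function estimates}
The smoothing effect is proved as in the plane \cite{Fa95}.

\begin{lemma}[Kato smoothing]\label{smoothing}
We have $\big\||\nabla|U(t)f\big\|_{L^\infty_xL^2_{ty}}\lesssim\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
For each $q$, the map $\xi\mapsto\tau=w(\xi,q)$ is a bijection of $\R$, with $d\tau=(3\xi^2+q^2)\,d\xi$. Change variables and apply Plancherel's theorem in $(t,y)$. For every $x$ this gives
\[
\big\||\nabla|U(t)f(x,\cdot)\big\|_{L^2_{ty}}^2=c\sum_q\int_\R\frac{\xi^2+q^2}{3\xi^2+q^2}\,|\widehat f(\xi,q)|^2\,d\xi\lesssim\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

The operator $U(t)S_N^2$ is the convolution on $\R\times\T$ with
\[
K_N(t,x,y)=\frac1{2\pi}\sum_{|q|\le N}e^{iqy}\int_\R e^{i(x\xi+tw(\xi,q))}\eta^2(\xi/N)\,d\xi .
\]

\begin{lemma}[Kernel bound]\label{kernel}
For $N\ge1$, $|t|\le4$ and all $(x,y)$,
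\[
|K_N(t,x,y)|\lesssim N^2\min\{1,(N|x|)^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
The bound $N^2$ is trivial, so assume $N|x|\ge1$.

Suppose first that $|x|\ge26N^2|t|$. For $|\xi|\le2N$ and $|q|\le N$, the phase $\varphi(\xi)=x\xi+tw(\xi,q)$ satisfies $|\varphi'|\ge|x|/2$ and $|\varphi''|\le|x|/N$. One integration by parts bounds each integral by $C/|x|$. Hence $|K_N|\lesssim N^2(N|x|)^{-1}$, which suffices.

Suppose now that $|x|<26N^2|t|$. Let $A_t(z)=|3t|^{-1/3}\Ai(z/\sqrt[3]{3t})$ be the inverse Fourier transform of $e^{it\xi^3}$. By \eqref{Airy}, and since $t^2\lesssim|t|^{4/3}$,
\[
|A_t(z)|\lesssim\big(|t|^{4/3}+|tz|\big)^{-1/4}\lesssim|t|^{-1/2}\big(1+|z/t|\big)^{-1/4}.
\]
Given $z\in\R$, put $r=|z/t|^{1/2}$. Then $|q^2+z/t|\ge|q^2-r^2|\ge(|q|-r)^2$, and therefore
\begin{equation}\label{sum}
\sum_{|q|\le N}|A_t(z+tq^2)|\lesssim|t|^{-1/2}\sum_{|q|\le N}\langle|q|-r\rangle^{-1/2}\lesssim\Big(\frac N{|t|}\Big)^{1/2}.
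\end{equation}
The last bound is uniform in $r$, because the sum has $O(N)$ terms and each unit interval contains $|q|-r$ for at most two values of $q$. Now $K_N(t,\cdot,y)$ is the convolution of $\sum_{|q|\le N}e^{iqy}A_t(\cdot+tq^2)$ with the inverse Fourier transform of $\eta^2(\cdot/N)$, whose $L^1$ norm does not depend on $N$. Thus \eqref{sum} gives $|K_N|\lesssim(N/|t|)^{1/2}\lesssim N^{3/2}|x|^{-1/2}$.
\end{proof}

\begin{proposition}[Maximal function estimate]\label{maximal}
We have $\|U(t)f\|_{L^{2k}_xL^\infty_{Iy}}\lesssim\|f\|_{H^\sigma}$.
\end{proposition}

\begin{proof}
As $k\ge2$, Lemma \ref{kernel} implies $|K_N|\lesssim N^{2-1/k}|x|^{-1/k}$ for $|t|\le4$. Let $g$ be a test function on $I\times\R\times\T$, let $G(x)=\|g(\cdot,x,\cdot)\|_{L^1(I\times\T)}$, and let $p$ be the exponent conjugate to $2k$. By \eqref{HLS} with $\lambda=1/k$,
\begin{align*}
\Big\|\int_I S_NU(-t)g(t)\,dt\Big\|_{L^2}^2
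&=\iint_{I^2}\big(K_N(t-t')*g(t'),\,g(t)\big)_{L^2}\,dt\,dt'\\
&\lesssim N^{2-1/k}\iint_{\R^2}\frac{G(x)G(x')}{|x-x'|^{1/k}}\,dx\,dx'
\lesssim N^{2-1/k}\|G\|_{L^p}^2 .
\end{align*}
By duality, $\|U(t)S_Nf\|_{L^{2k}_xL^\infty_{Iy}}\lesssim N^{1-\frac1{2k}}\|f\|_{L^2}$. Write $f=f_1+f_2+f_4+\cdots$, where $\widehat{f_N}$ is the restriction of $\widehat f$ to $\{N/2<|\zeta|\le N\}$, or to $\{|\zeta|\le1\}$ if $N=1$. Then $S_Nf_N=f_N$ and $\|f_N\|_{L^2}\lesssim N^{-\sigma}\|f\|_{H^\sigma}$. The resulting geometric series converges because $\sigma>1-\frac1{2k}$.
\end{proof}

\subsection{Multilinear estimate}

\begin{proposition}\label{multi}
For $u_1,\dots,u_{k+1}\in X^{s,b}$,
\begin{equation}\label{ME}
\|\partial_x(u_1\cdots u_{k+1})\|_{L^2([0,1];H^s)}\lesssim\sum_{j=1}^{k+1}\|u_j\|_{X^{s,b}}\prod_{i\ne j}\|u_i\|_{X^{\sigma,b}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $m(\zeta)=|\zeta|\langle\zeta\rangle^s$. By \eqref{transfer} and Minkowski's inequality, Lemma \ref{smoothing} and Proposition \ref{maximal} give
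\begin{equation}\label{two}
\|m(D)v\|_{L^\infty_xL^2_{ty}}\lesssim\|v\|_{X^{s,b}},\qquad
\|v\|_{L^{2k}_xL^\infty_{Iy}}\lesssim\|v\|_{X^{\sigma,b}} .
\end{equation}
By density we may assume that each $\widehat{u_j}$ is bounded and compactly supported. Define $v_j$ by $\widehat{v_j}=|\widehat{u_j}|$, so that $v_j$ has the same Bourgain norms as $u_j$. The function $\rho(t)=(2-|t|)_+=\mathbf 1_{[-1,1]}*\mathbf 1_{[-1,1]}(t)$ is supported in $I$, is at least $1$ on $[0,1]$, and satisfies $\widehat\rho\ge0$.

Write the Fourier transform of $\rho\,u_1\cdots u_{k+1}$ as a convolution, take absolute values, and use $m(\zeta_1+\dots+\zeta_{k+1})\lesssim\sum_jm(\zeta_j)$. This yields the pointwise bound
\[
m\,\big|(\rho\,u_1\cdots u_{k+1})^{\wedge}\big|\lesssim\sum_j\Big(\rho\,\big(m(D)v_j\big)\prod_{i\ne j}v_i\Big)^{\wedge}.
\]
Since $|\xi|\langle\zeta\rangle^s\le m(\zeta)$, Plancherel's theorem and H\"older's inequality bound the left side of \eqref{ME} by a constant times
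\[
\sum_j\Big\|\rho\,\big(m(D)v_j\big)\prod_{i\ne j}v_i\Big\|_{L^2_{txy}}
\le2\sum_j\|m(D)v_j\|_{L^\infty_xL^2_{ty}}\prod_{i\ne j}\|v_i\|_{L^{2k}_xL^\infty_{Iy}} .
\]
Now apply \eqref{two}.
\end{proof}

\subsection{Proof of the local result}
What remains is a standard contraction argument. As the nonlinearity lies in $L^2_tH^s$, we need only the easiest case of the Duhamel estimate in Bourgain's spaces (see \cite{G96}). For $0<T\le1$, set
\[
\mathcal I_TF(t)=\eta(t/T)\int_0^tU(t-t')\,\mathbf 1_{[0,T]}(t')F(t')\,dt' .
\]

\begin{lemma}\label{Duhamel}
For $0\le\beta\le1$, we have $\|\mathcal I_TF\|_{X^{s,\beta}}\lesssim T^{1-\beta}\|F\|_{L^2([0,T];H^s)}$.
\end{lemma}

\begin{proof}
Normalize $\|F\|_{L^2([0,T];H^s)}=1$ and let $h(t)=U(-t)\mathcal I_TF(t)$. The integral in the definition of $h$ has $H^s$ norm at most $T^{1/2}$, and $h$ vanishes for $|t|\ge2T$. Hence $\|h\|_{L^2_tH^s}\lesssim T$ and $\|\partial_th\|_{L^2_tH^s}\lesssim1$. Conclude with $\|h\|_{H^\beta_t}\le\|h\|_{L^2_t}^{1-\beta}\|h\|_{H^1_t}^{\beta}$.
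\end{proof}

\begin{proof}[Proof of Theorem \ref{LWP}]
Let $B_T(u_1,\dots,u_{k+1})=-\mathcal I_T\partial_x(u_1\cdots u_{k+1})$. For $\varepsilon>0$, give the real-valued functions in $X^{s,b}$ the equivalent norm $\|u\|_\varepsilon=\|u\|_{X^{\sigma,b}}+\varepsilon\|u\|_{X^{s,b}}$. Proposition \ref{multi} and Lemma \ref{Duhamel}, applied at both regularities $\sigma$ and $s$, give
\begin{equation}\label{B}
\|B_T(u_1,\dots,u_{k+1})\|_\varepsilon\le C_1T^{1-b}\prod_j\|u_j\|_\varepsilon ,
\end{equation}
with $C_1$ independent of $\varepsilon$ and $T$.

\emph{Existence and smoothness.} Let $r=2R\|\eta\|_{H^b}$, and choose $T\le1$ with $(k+1)C_1T^{1-b}r^k\le\frac12$. For $u_0$ in the open set $\mathcal U_\varepsilon=\{\|u_0\|_{H^\sigma}+\varepsilon\|u_0\|_{H^s}<R\}$, consider
\[
\Phi(u_0,u)=\eta(t)U(t)u_0+B_T(u,\dots,u).
\]
The first term has norm less than $r/2$. By \eqref{B}, $\Phi(u_0,\cdot)$ maps the ball $\{\|u\|_\varepsilon\le r\}$ into its interior, and its differential has norm at most $\frac12$ there. So it has a unique fixed point in this ball, and the fixed point solves \eqref{gZK} on $[0,T]$ with datum $u_0$. Since $\Phi$ is a continuous polynomial map, the implicit function theorem shows that the fixed point is a smooth function of $u_0$ with values in $X^{s,b}\subset C_b(\R;H^s)$. The time $T$ does not depend on $\varepsilon$, and the sets $\mathcal U_\varepsilon$ cover $\mathcal U$. The solutions obtained for different $\varepsilon$ agree on $[0,T]$ by the next step.

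\emph{Uniqueness.} Let $u,v\in X^{\sigma,b}$ solve \eqref{gZK} on $[0,T]$ with the same datum, let $\Lambda$ bound their norms, and let $0<\delta\le T$. If $z\in X^{\sigma,b}$ is any extension of $(u-v)|_{[0,\delta]}$, then on $[0,\delta]$ the difference $u-v$ is a sum of $k+1$ terms $B_\delta(z,u,\dots,u,v,\dots,v)$. Apply Proposition \ref{multi} and Lemma \ref{Duhamel} with $s=\sigma$, and take the infimum over $z$:
\[
\|u-v\|_{X^{\sigma,b}_\delta}\le C\delta^{1-b}\Lambda^k\,\|u-v\|_{X^{\sigma,b}_\delta}.
\]
Thus $u=v$ on $[0,\delta]$ whenever $C\delta^{1-b}\Lambda^k<1$. Time translations preserve $\Lambda$, so finitely many steps cover $[0,T]$.
\end{proof}

\begin{remark}
By Lemma \ref{Duhamel} with $\beta=1$, the flow is even smooth into $X^{s,1}_T$, a space in which solutions on adjacent intervals can be glued. The solutions obtained with $s=\sigma$ stay in a fixed ball of $H^\sigma$, so finitely many applications of the theorem show that $T(R)$ may be chosen independently of $s$ and $b$.
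\end{remark}

\section{Global well-posedness in the energy space}

\subsection{Gagliardo--Nirenberg type inequality}
Weinstein \cite{W83} proved that \eqref{GN} holds on $\R^2$ with $\kappa=0$, and that $\|\nabla Q\|_2^2=\frac k2M(Q)$ and $E(Q)=\frac{k-2}4M(Q)$. To pass to the cylinder we use the localization argument of \cite{HV95,FM24}, with an explicit partition of unity.

\begin{lemma}
Inequality \eqref{GN} holds on $\R\times\T$ with $\kappa=\pi^2$.
\end{lemma}

\begin{proof}
The functions $V_1=f\sin(\pi y)\mathbf 1_{\{0<y<1\}}$ and $V_2=f\cos(\pi y)\mathbf 1_{\{|y|<1/2\}}$ belong to $H^1(\R^2)$. By periodicity, $\sum_j\|V_j\|_2^2=M(f)$ and $\sum_j\|\nabla V_j\|_2^2=Y(f)$. Let $C_Q=\frac{k+2}2\|\nabla Q\|_2^{-k}$ and $a=\frac2{k+2}$. The triangle inequality for $f^2=f^2\sin^2(\pi y)+f^2\cos^2(\pi y)$, the planar inequality and H\"older's inequality give
\[
\|f\|_{k+2}^2\le\sum_j\|V_j\|_{k+2}^2\le C_Q^a\sum_j\|V_j\|_2^{2a}\|\nabla V_j\|_2^{2(1-a)}\le C_Q^a\,M(f)^aY(f)^{1-a}.
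\]
Raise this to the power $1/a$.
\end{proof}

\subsection{Proof of the global result}

\begin{proof}[Proof of Theorem \ref{GWP}]
Mass and energy are conserved by $H^4$ solutions. They are therefore conserved by $H^1$ solutions, by approximation and Theorem \ref{LWP} with $\sigma=1$ and $s=1,4$. In view of that theorem and the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to bound $Y(u(t))$. We may assume $u_0\ne0$. By \eqref{GN},
\[
g\big(Y(u(t))\big)\le2E(u_0)+\kappa M(u_0),\qquad g(z):=z-M(u_0)\|\nabla Q\|_2^{-k}z^{k/2}.
\]
In case (i), $g(z)=(1-M(u_0)/M(Q))z$ has positive slope, and the bound follows. In case (ii), let $z_*=\|\nabla Q\|_2^2\,(M(Q)/M(u_0))^\theta$. Then
\[
g(z_*)=\Big(1-\frac2k\Big)z_*=2E(Q)\big(M(Q)/M(u_0)\big)^\theta .
\]
The hypotheses say that $2E(u_0)+\kappa M(u_0)<g(z_*)$ and $Y(u_0)<z_*$. So the continuous function $Y(u(t))$ starts below $z_*$ and never takes that value.
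\end{proof}

\end{document}
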